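\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ord}{ord}

\title{On polynomials of range sum $kp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The range sum of a polynomial over $\F_p$ is the sum of its values, taken as integers in $[0,p-1]$. In connection with R\'edei's direction problem, Kiss, Mark\'o, Nagy and Somlai found the polynomials of range sum $p$ and degree $\frac{p-1}{2}$. They asked whether a gap of linear size follows this degree, and what happens for range sum $kp$. We prove that for $p>2^{32k}$, every polynomial of range sum $kp$ and degree at most $(\frac12+2^{-11k})p$ is a sum of $k$ polynomials, each of which is on their list or equal to $1$. The main tool is a truncated second moment inequality, which comes from a Hankel determinant. As consequences, we factorise fully reducible lacunary polynomials of degree $kp$, and we obtain a Littlewood-type lower bound for sums of Legendre symbols that also holds for sets of size about $\sqrt p$.
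\end{abstract}

\section{Introduction}

Let $p$ be an odd prime. By a theorem of R\'edei and Megyesi \cite{Redei}, $p$ non-collinear points of the affine plane $\AG(2,p)$ determine at least $\frac{p+3}{2}$ directions. Lov\'asz and Schrijver \cite{LS} described the extremal sets, and G\'acs \cite{Gacs} showed that every other non-collinear set of $p$ points determines more than $\frac{2(p-1)}{3}$ directions.

Kiss and Somlai \cite{KS} studied such questions by counting the points of a set on the lines of a parallel class. These counts are the values of a \emph{projection polynomial}. They add up to the size of the set, and the degree of the polynomial is small if the set is equidistributed in many directions. One is thus led to polynomials of small degree with small values.

For $P\in\F_p[x]$ of degree at most $p-1$ and $x\in\F_p$, let $[P(x)]$ be the representative of $P(x)$ in $\{0,1,\dots,p-1\}$. The integer $\sum_{x\in\F_p}[P(x)]$ is the \emph{range sum} of $P$. The polynomials
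\begin{equation}\label{eq:basic}
1,\qquad 1\pm(x-a)^{\frac{p-1}{2}},\qquad \frac{p+1}{2}\Big(1\pm(x-a)^{\frac{p-1}{2}}\Big)\qquad(a\in\F_p)
\end{equation}
have range sum $p$. We call them \emph{basic}.

Somlai \cite{Somlai} proved that a non-constant polynomial of range sum $p$ has degree at least $\frac{p-1}{2}$. Kiss, Mark\'o, Nagy and Somlai \cite{KMNS} showed that for large $p$ only basic polynomials attain this bound, and Mark\'o \cite{Marko} lowered their threshold on $p$ to $23$. Mark\'o and Somlai \cite{MS} excluded the degree $\frac{p+1}{2}$ for large $p$. The following two questions were raised in \cite{KMNS}.

\begin{problem}\label{prob:gap}
Is there a constant $C>\frac12$ such that every polynomial of range sum $p$ and degree less than $C(p-1)$ is basic?
\end{problem}

\begin{problem}\label{prob:k}
Let $k>1$ be fixed and let $p$ be large. Is every polynomial of range sum $kp$ and degree at most $\frac{p-1}{2}$ of the form $b(x-a)^{\frac{p-1}{2}}+b'$?
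\end{problem}

The list proposed in Problem \ref{prob:k} is too short, because basic polynomials can be added. For instance, $2+(x-1)^{\frac{p-1}{2}}-x^{\frac{p-1}{2}}$ has range sum $2p$ and degree $\frac{p-3}{2}$ for $p\ge5$. Our main result says that addition is the only source of new examples, even when the degree exceeds $\frac p2$ by a positive proportion of $p$.

\begin{theorem}\label{thm:main}
Let $k$ be a positive integer and let $p>2^{32k}$ be a prime. If $P\in\F_p[x]$ has range sum $kp$ and
\[
\deg P\le\Big(\frac12+2^{-11k}\Big)p,
\]
then $P=P_1+\dots+P_k$ with basic polynomials $P_i$, and $[P(x)]=\sum_i[P_i(x)]$ for all $x\in\F_p$. In particular, either $P$ is constant or $\frac{p-1}{2}-k<\deg P\le\frac{p-1}{2}$.
\end{theorem}

This gives the classification sought in Problem \ref{prob:k}. It also answers Problem \ref{prob:gap} affirmatively for large primes, together with its analogue for every $k$. We have not optimised the constants, but a lower bound on $p$ that is exponential in $k$ is necessary; see Section \ref{sec:concl}.

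The theorem can also be stated in the language of R\'edei's book \cite{Redei}, where lacunary polynomials of degree $p$ are treated.

\begin{theorem}\label{thm:lac}
Let $p>2^{32k}$, and let $F\in\F_p[x]$ be a product of $kp$ monic linear factors with
$\deg(F-x^{kp})\le(k-\frac12+2^{-11k})p$.
Then $F$ is a product of $k$ polynomials, each of one of the forms
\[
x^p-x,\quad (x-a)^p,\quad (x-a)\big((x-a)^{\frac{p-1}{2}}\pm1\big)^2,\quad
(x-a)^{\frac{p+1}{2}}\big((x-a)^{\frac{p-1}{2}}\pm1\big)
\]
with $a\in\F_p$.
\end{theorem}

The difficulty for $k>1$ is that the range sum hardly restricts the individual values. A polynomial of range sum $2p$ could, a priori, take about $\sqrt p$ values of size about $\sqrt p$. Over a field of odd square order $q^2$ such functions do occur. If $\chi$ is the quadratic character of that field, then
\begin{equation}\label{eq:baer}
1+\sum_{a\in\F_q}\chi(x-a)=q\cdot\one_{\F_q}(x).
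\end{equation}
So the Weil bound, which holds in every finite field, cannot exclude them by itself. We use the following inequality instead. The degree of an integer valued function on $\F_p$ means the degree of the reduced polynomial that represents it modulo $p$.

\begin{theorem}\label{thm:key}
Let $n$ be even with $2\le n\le\frac{p+1}{2}$. Let $c\colon\F_p\to2\Z$, and put $D=\max\{\deg c,\frac{p-1}{2}\}$. If
\begin{equation}\label{eq:key}
\sum_{a\in\F_p}\min\{c(a)^2,n^2\}<np-n(n-1)(2D-p),
\end{equation}
then $\deg c\le\frac{p-1}{2}$, and every value of $c$ is congruent modulo $p$ to an integer of absolute value at most $n-2$.
\end{theorem}

The hypothesis is insensitive to a few large values, while the conclusion concerns all values. We give two further applications. The \emph{Lee weight} of $P$ is the sum over $x\in\F_p$ of the distances from $[P(x)]$ to $p\Z$. It is at most the range sum.

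\begin{theorem}\label{thm:lee}
Let $p$ be any odd prime.
\begin{enumerate}
\item[(i)] A non-constant polynomial of Lee weight $\Lambda$ has degree greater than $\frac{p-1}{2}-2^{6\Lambda/p+3}$.
\item[(ii)] If $A\subseteq\F_p$ and $1\le|A|\le\frac p4$, then
\[
\sum_{x\in\F_p}\bigg|\sum_{a\in A}\Big(\frac{x-a}{p}\Big)\bigg|\ge\frac p6\log_2|A|.
\]
\end{enumerate}
\end{theorem}

By (i), the non-constant words of a full-length Reed--Solomon code over $\F_p$ of fixed rate below $\frac12$ have Lee weight at least $(\frac16-o(1))\,p\log_2p$. The bounds of Roth and Siegel \cite{RS} are linear in $p$ at a fixed rate. Part (ii) is of most interest when $|A|$ is close to $\sqrt p$, where its analogue over $\F_{q^2}$ is false by \eqref{eq:baer}.

Section \ref{sec:basic} contains the notation and some facts on sums of Legendre symbols. In Section \ref{sec:main} we prove Theorem \ref{thm:key} by comparing the degree of an auxiliary polynomial with the multiplicities of its roots, as in Stepanov's method \cite{Stepanov} and in the work of Hanson and Petridis \cite{HP}. Our auxiliary polynomial is a Hankel determinant built from Taylor polynomials. The use of Taylor's formula to exploit derivatives whose values are unknown is borrowed from the list decoding work of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}. The shape of the determinant was suggested by the Adler--Moser polynomials \cite{AM}. We deduce Theorem \ref{thm:main} at the end of that section. Theorems \ref{thm:lac} and \ref{thm:lee} are proved in Section \ref{sec:appl}, and Section \ref{sec:concl} contains examples and open problems.

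\section{Basic ideas and notation}\label{sec:basic}

Throughout, $p$ is an odd prime and $h=\frac{p-1}{2}$. We write $\chi$ for the Legendre symbol, so that $\chi(x)\equiv x^h\pmod p$, and $\one_a$ for the characteristic function of $\{a\}$. Constants have degree $0$, and unrestricted sums over $x$, $y$ or $a$ run over $\F_p$.

In $\F_p$, the sum $\sum_x x^j$ equals $0$ for $0\le j\le p-2$ and $-1$ for $j=p-1$. We also use the classical identity
\begin{equation}\label{eq:orth}
\sum_a\chi(x-a)\chi(y-a)=p\one_x(y)-1
\end{equation}
and the following form of the Weil bound.

\begin{lemma}[{\cite[Theorem 5.41]{LN}}]\label{lem:weil}
If $V\in\F_p[x]$ is monic, is not a square, and has $r$ distinct roots in $\overline{\F}_p$, then $\big|\sum_x\chi(V(x))\big|\le(r-1)\sqrt p$.
\end{lemma}

The next lemma links the range sum to the left-hand side of \eqref{eq:key}.

\begin{lemma}\label{lem:dyadic}
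For every real number $c$ we have $\sum_{j\ge1}2^{-j}\min\{c^2,4^j\}\le3|c|$.
\end{lemma}

\begin{proof}
We may assume that $c>0$. Choose $i\in\Z$ so that $M=2^i$ satisfies $M\le c<2M$. The sum extended over all $j\in\Z$ equals $2M+c^2/M$. This is at most $3c$, because $(2M-c)(M-c)\le0$.
\end{proof}

\subsection{Sums of translates of the Legendre symbol}

Functions of degree at most $h$ are integer combinations of translates of $\chi$ and a constant. The following lemma extends an identity used in \cite[Section 3.2]{KMNS}. It is a form of the known similarity between Craig's lattices given by the quadratic Gauss sum \cite[Chapter 8]{CS}.

\begin{lemma}\label{lem:rep}
Let $g\colon\F_p\to\Z$ have degree at most $h$. Then $\kappa=\frac1p\sum_xg(x)$ is an integer, and there is a function $\gamma\colon\F_p\to\Z$ such that
\[
g(x)=\kappa+\sum_a\gamma(a)\chi(x-a)\quad(x\in\F_p),
\qquad \sum_a\gamma(a)^2\le\frac4p\sum_xg(x)^2 .
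\]
\end{lemma}

\begin{proof}
Since $h\le p-2$, the number $\kappa$ is an integer. Let $\lambda\in[-h,h]$ be the integer congruent to the coefficient of $x^h$ in the polynomial representing $g$. Then $\sum_yg(y)(y-a)^h\equiv-\lambda\pmod p$ for every $a$. Hence
\[
\gamma(a)=\frac1p\Big(\lambda+\sum_yg(y)\chi(y-a)\Big)
\]
is an integer. By \eqref{eq:orth} we have $\sum_a\gamma(a)\chi(x-a)=g(x)-\kappa$ and
\[
\sum_a\Big(\gamma(a)-\frac\lambda p\Big)^2=\frac1p\sum_yg(y)^2-\kappa^2 .
\]
Finally, $|\gamma(a)|\le2|\gamma(a)-\lambda/p|$, since $\gamma(a)$ is an integer and $|\lambda/p|<\frac12$.
\end{proof}

\begin{lemma}\label{lem:vand}
Suppose that $\gamma\colon\F_p\to\F_p$ is non-zero at exactly $s$ points, where $1\le s\le h$. Then $\sum_a\gamma(a)(x-a)^h$ has degree at least $h-s+1$.
\end{lemma}

\begin{proof}
The coefficient of $x^{h-j}$ is $(-1)^j\binom hj\sum_a\gamma(a)a^j$. By Vandermonde's determinant, these coefficients cannot vanish for all of $j=0,\dots,s-1$.
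\end{proof}

\section{Proof of the main result}\label{sec:main}

In the first three subsections we prove Theorem \ref{thm:key}. We fix an even $n$ with $2\le n\le\frac{p+1}{2}$, so that $2n-2<p$.

\subsection{A Hankel determinant}

Let $u$ be a new variable. For a power series $E(u)$ with constant term $1$ over a commutative $\F_p$-algebra, write $E-1=\sum_{m\ge0}q_mu^m$ and put
\[
\Delta(E)=\det\,(q_{i+j})_{0\le i,j\le n-1}.
\]
Thus $q_0=0$, and $\Delta(E)$ depends only on $E$ modulo $u^{2n-1}$. Define, with coefficients in $\F_p$,
\[
\Exp(Y)=\sum_{l=0}^{2n-2}\frac{Y^l}{l!},\qquad
\ell(u)=2\sum_{j=0}^{n-2}\frac{u^{2j+1}}{2j+1},\qquad
R(u)=\frac{1+u}{1-u}.
\]
All denominators are prime to $p$, so the usual identities for the exponential and the logarithm remain valid modulo $u^{2n-1}$. That is, if $Y_1,Y_2$ are power series without constant term and $b\in\Z$, then
\begin{equation}\label{eq:exp}
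\Exp(Y_1+Y_2)\equiv\Exp(Y_1)\Exp(Y_2),\qquad \Exp(b\ell)\equiv R^b\pmod{u^{2n-1}}.
\end{equation}

\begin{lemma}\label{lem:pade}
Let $b\in\F_p$.
\begin{enumerate}
\item[(i)] If $b\ne0$, then $\Delta(\Exp(bu))\ne0$.
\item[(ii)] If $\Delta(\Exp(b\ell))=0$, then $b$ is the residue of an integer of absolute value at most $n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) put $E=\Exp(bu)$ and $w=1$. For (ii) put $E=\Exp(b\ell)$ and $w=\frac12(1-u^2)$. In both cases
\[
E(u)E(-u)\equiv1\pmod{u^{2n-1}},\qquad wE'\equiv bE\pmod{u^{2n-2}}.
\]

Suppose that $\Delta(E)=0$. Then there is a non-zero polynomial $A$ of degree at most $n-1$ such that the coefficients of $u^{n-1},\dots,u^{2n-2}$ in $A(E-1)$ vanish. Consider the space of pairs $(A,B)$ of polynomials of degree at most $n-1$ that have the same coefficient of $u^{n-1}$ and satisfy $AE\equiv B\pmod{u^{2n-1}}$. We have just seen that this space is non-zero. It is preserved by the linear involution
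\[
(A(u),B(u))\mapsto(B(-u),A(-u)),
\]
so it contains a non-zero pair with $B(u)=\pm A(-u)$.

If the sign is $+$, then the coefficients of $u^{n-1}$ in $A$ and $B$ are both equal and opposite, as $n$ is even. So they vanish. If the sign is $-$, then the constant terms are both equal and opposite, and we may divide $A$ and $B$ by $u$. In either case we obtain non-zero polynomials $A,B$ of degree at most $n-2$ with $AE\equiv B\pmod{u^{2n-2}}$.

Differentiating this congruence gives
\[
w(AB'-A'B)\equiv wA^2E'\equiv bA^2E\equiv bAB\pmod{u^{2n-3}}.
\]
The polynomial $AB'-A'B$ is zero or has degree at most $2n-6$. Hence the first and last expressions have degree at most $2n-4$, and therefore
\[
w(AB'-A'B)=bAB .
\]
In case (i) this is impossible by comparing degrees. In case (ii) it says that
\[
\frac{B'}{B}-\frac{A'}{A}=\frac{b}{1+u}+\frac{b}{1-u}.
\]
Taking residues at $u=-1$, we see that $b$ is congruent to the difference of the multiplicities of $-1$ as a root of $B$ and of $A$. Both multiplicities lie in $[0,n-2]$.
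\end{proof}

Now let $c\colon\F_p\to2\Z$ be represented modulo $p$ by the reduced polynomial $U$ of degree $d$, and let $D=\max\{d,h\}$. For $0\le i\le n-2$ put
\[
T_i(x)=\sum_{j=0}^{i}\frac{U^{(j)}(x)}{j!}\,(x^p-x)^j,
\qquad
\varphi_i(u)=\frac{u^{2i+1}}{(1-u^2)^{i+1}}.
\]
The series $\varphi_i$ is odd and begins with $u^{2i+1}$. So there are unique $e_0,\dots,e_{n-2}\in\F_p$ such that
\begin{equation}\label{eq:ei}
\sum_{i=0}^{n-2}e_i\varphi_i\equiv\ell\pmod{u^{2n-1}},
\end{equation}
and $e_0=2$. Our auxiliary polynomial is
\[
H=\Delta(Q)\in\F_p[x],\qquad\text{where}\quad
Q=\Exp\Big(\sum_{i=0}^{n-2}e_iT_i(x)\varphi_i(u)\Big).
\]
From now on, $q_m\in\F_p[x]$ denotes the coefficient of $u^m$ in $Q-1$.

\begin{lemma}\label{lem:deg}
We have $\deg H\le n(n-1)D$. If $d>h$, then $H\ne0$.
\end{lemma}

\begin{proof}
We have $\deg T_i\le d+2ih\le(2i+1)D$, and $\varphi_i$ is divisible by $u^{2i+1}$. Hence $\deg q_m\le mD$. Every term of the determinant therefore has degree at most $n(n-1)D$.

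Suppose that $d>h$, and let $\lambda$ be the leading coefficient of $U=T_0$. Now $\deg T_i<(2i+1)d$ for $i\ge1$. So for $1\le m\le2n-2$ the coefficient of $x^{md}$ in $q_m$ is $(2\lambda)^m/m!$. It follows that the coefficient of $x^{n(n-1)d}$ in $H$ is $\Delta(\Exp(2\lambda u))$, which is non-zero by Lemma \ref{lem:pade}(i).
\end{proof}

\subsection{Multiplicities of the roots}

\begin{lemma}\label{lem:mult}
Let $a\in\F_p$ and suppose that $|c(a)|<n$. Then $H$ is divisible by $(x-a)^{(n^2-c(a)^2)/2}$.
\end{lemma}

\begin{proof}
Put $b=c(a)$. We work over $\mathcal O=\F_p[[x-a]]$ and write $\ord$ for the order of vanishing at $x=a$. By Taylor's formula, $T_i\equiv U(x^p)$ modulo $(x^p-x)^{i+1}$. Also $U(x^p)=U(a+(x-a)^p)\equiv b$ modulo $(x-a)^p$. Hence
\begin{equation}\label{eq:taylor}
\ord(T_i-b)\ge i+1 .
\end{equation}

\emph{Step 1: a rational function.} Put
\[
Y=\sum_{i=0}^{n-2}e_i(T_i-b)\varphi_i,\qquad \widetilde Q=R^b\Exp(Y).
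\]
By \eqref{eq:exp} and \eqref{eq:ei}, we have $\widetilde Q\equiv Q\pmod{u^{2n-1}}$. The function $\widetilde Q$ is rational in $u$, and its finite poles lie in $\{1,-1\}$. At $u=\infty$ every $\varphi_i$ vanishes and $R=-1$. Since $b$ is even, $\widetilde Q(\infty)=1$. So there is a finite partial fraction expansion
\begin{equation}\label{eq:pf}
\widetilde Q-1=\sum_{s\ge1}\Big(\frac{\alpha^+_s}{(1-u)^s}+\frac{\alpha^-_s}{(1+u)^s}\Big).
\end{equation}

\emph{Step 2: the orders of the coefficients.} We claim that
\begin{equation}\label{eq:alpha}
\ord\alpha_s^+\ge s-b,\qquad \ord\alpha_s^-\ge s+b .
\end{equation}
Put $v=1-u$. The Laurent series $\sum_sy_sv^{-s}\in\mathcal O((v))$ with $\ord y_s\ge s$ for all $s\in\Z$ form a ring, which contains $\mathcal O[[v]]$. Since $\varphi_i\in v^{-i-1}\F_p[[v]]$, this ring contains $Y$ by \eqref{eq:taylor}. It therefore contains $v^b\widetilde Q=(2-v)^b\Exp(Y)$. The coefficient of $v^{-(s-b)}$ in this series is $\alpha_s^+$, which proves the first inequality. The second follows in the same way with $v=1+u$, where $R^b=v^b(2-v)^{-b}$.

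\emph{Step 3: the determinant.} By \eqref{eq:pf}, for $0\le m\le2n-2$ we have
\[
q_m=\sum_{s\ge1}\binom{m+s-1}{s-1}\big(\alpha_s^++(-1)^m\alpha_s^-\big).
\]
Vandermonde's convolution gives the identity of integers
\[
\binom{i+j+s-1}{s-1}=\sum_{\mu,\nu\ge0}\binom i\mu\binom j\nu\binom{s-1}{\mu+\nu}.
\]
Define $n\times n$ matrices, with indices from $0$ to $n-1$, by
\[
W^\pm_{i\mu}=(\pm1)^i\binom i\mu,\qquad
M^\pm_{\mu\nu}=\sum_{s>\mu+\nu}\binom{s-1}{\mu+\nu}\alpha_s^\pm .
\]
Then
\[
(q_{i+j})_{i,j}=
\begin{pmatrix}W^+&W^-\end{pmatrix}
\begin{pmatrix}M^+&0\\0&M^-\end{pmatrix}
\begin{pmatrix}W^+&W^-\end{pmatrix}^{\mathsf T}.
\]
By the Cauchy--Binet formula, $H$ is an integer combination of the $n\times n$ minors of the middle matrix. Each non-zero minor is the product of an $r\times r$ minor of $M^+$ and an $(n-r)\times(n-r)$ minor of $M^-$, for some $0\le r\le n$.

By \eqref{eq:alpha}, we have $\ord M^\pm_{\mu\nu}\ge\mu+\nu+1\mp b$. Any $r$ distinct indices add up to at least $r(r-1)/2$, so an $r\times r$ minor of $M^\pm$ has order at least $r^2\mp br$. Each of the products above therefore has order at least
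\[
r^2-br+(n-r)^2+b(n-r)=\frac{n^2-b^2}{2}+\frac{(n-2r+b)^2}{2}\ge\frac{n^2-b^2}{2}.\qedhere
\]
\end{proof}

\subsection{Constraints on the values}

\begin{proof}[Proof of Theorem \ref{thm:key}]
Suppose that $H\ne0$. Counting its roots with Lemmas \ref{lem:deg} and \ref{lem:mult}, we get
\[
\sum_a\big(n^2-\min\{c(a)^2,n^2\}\big)\le2n(n-1)D .
\]
Since $n^2p-2n(n-1)D=np-n(n-1)(2D-p)$, this contradicts \eqref{eq:key}. So $H$ is the zero polynomial, and $d\le h$ by Lemma \ref{lem:deg}.

Now let $a\in\F_p$ be arbitrary. We have $T_i(a)=U(a)$ for all $i$. Hence \eqref{eq:ei} gives
\[
\Delta\big(\Exp(U(a)\ell)\big)=H(a)=0,
\]
and the assertion on $c(a)$ follows from Lemma \ref{lem:pade}(ii).
\end{proof}

\begin{cor}\label{cor:sparse}
Under the hypotheses of Theorem \ref{thm:key}, let $g(x)$ be the integer in $[-h,h]$ congruent to $c(x)$ modulo $p$. Then $g(x)=\kappa+\sum_a\gamma(a)\chi(x-a)$, where $\kappa=\frac1p\sum_xg(x)$ and the $\gamma(a)$ are integers, and
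\[
\sum_a|\gamma(a)|\le\frac4p\sum_a\min\{c(a)^2,n^2\}.
\]
\end{cor}

\begin{proof}
We have $|g(x)|\le|c(x)|$ by the definition of $g$. By Theorem \ref{thm:key}, $|g(x)|<n$ and $\deg g\le h$. Now apply Lemma \ref{lem:rep}, and use $|\gamma(a)|\le\gamma(a)^2$.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $f(x)=[P(x)]$ and $c=2f$. By Lemma \ref{lem:dyadic},
\[
\sum_{j=1}^{7k}2^{-j}\sum_a\min\{c(a)^2,4^j\}\le6kp .
\]
So there is an $n\in\{2,4,8,\dots,2^{7k}\}$ with $\sum_a\min\{c(a)^2,n^2\}\le\frac67np$. Clearly $n\le\frac{p+1}{2}$. For $D=\max\{\deg P,h\}$ we have
\[
(n-1)(2D-p)\le2^{7k}\cdot2^{1-11k}p\le\frac p8 .
\]
Thus \eqref{eq:key} holds. Take $g$, $\kappa$ and $\gamma$ as in Corollary \ref{cor:sparse}, and write
\begin{equation}\label{eq:2f}
2f(x)=g(x)+p\,\sigma(x)=\kappa+\sum_a\gamma(a)\chi(x-a)+p\,\sigma(x),
\end{equation}
where $\sigma(x)\in\{0,1,2\}$. Put
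\[
L=\sum_a|\gamma(a)|\le4n\le2^{7k+2},\qquad N=\sum_x\sigma(x).
\]
Summing \eqref{eq:2f} over $x$ gives $\kappa=2k-N$. Since $|g|\le2f$, we have $|\kappa|\le2k$, and so $N\le4k$.

\medskip
\emph{We show that $L\le\kappa$.} Suppose that $L\ge\kappa+1$. Choose a minimal subset $I$ of the support of $\gamma$ with $\sum_{a\in I}|\gamma(a)|\ge\kappa+1$. It may be empty, and its size $t$ is at most $2k+1$. For $a\in I$ let $\varepsilon_a$ be the sign of $\gamma(a)$, and put
\[
w(x)=\prod_{a\in I}\big(1-\varepsilon_a\chi(x-a)\big).
\]
Then $0\le w\le2^t$. We expand the product and apply Lemma \ref{lem:weil}. Up to errors of absolute value at most $2^tt\sqrt p$, we find that $\sum_xw(x)$ equals $p$, and that $\sum_xw(x)\chi(x-a)$ equals $-\varepsilon_a(p-1)$ for $a\in I$ and $0$ for $a\notin I$. Hence
\[
\sum_xw(x)g(x)\le\kappa p-(\kappa+1)(p-1)+2^tt\sqrt p\,(|\kappa|+L).
\]
On the other hand, $g(x)=2f(x)\ge0$ whenever $\sigma(x)=0$. There are at most $4k$ other points, and $|g|\le|\kappa|+L$ everywhere. Hence
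\[
\sum_xw(x)g(x)\ge-2^t\cdot4k\,(|\kappa|+L).
\]
Combining the two estimates and using $\sqrt p>2^{16k}$, we obtain
\begin{align*}
p-1-\kappa&\le2^t\,(t\sqrt p+4k)\,(|\kappa|+L)\\
&\le2^{2k+1}\cdot4k\sqrt p\cdot2^{7k+3}\le2^{15k}\sqrt p<\frac p2 .
\end{align*}
This is impossible, since $\kappa\le2k$. Thus $L\le\kappa$, that is, $L+N\le2k$.

\medskip
\emph{We now split $f$.} Reducing \eqref{eq:2f} modulo $2$ gives
\[
\gamma(x)+\sigma(x)\equiv\kappa+\sum_a\gamma(a)\pmod 2
\]
for all $x$. The left-hand side is $0$ for some $x$, because $L+N<p$. So $\gamma(x)\equiv\sigma(x)\pmod2$ for all $x$. In particular, $\frac12(\kappa-L)=k-\frac12(L+N)$ is a non-negative integer. We rewrite \eqref{eq:2f} as
\[
f=\frac{\kappa-L}{2}+\sum_af_a,\qquad
f_a(x)=\frac{p\,\sigma(a)\one_a(x)+|\gamma(a)|+\gamma(a)\chi(x-a)}{2}.
\]
All summands are non-negative and $f(a)<p$, so $\sigma(a)\ne2$.

If $\sigma(a)=0$, then $f_a$ is the sum of $|\gamma(a)|/2$ copies of $1\pm\chi(x-a)$. If $\sigma(a)=1$, then $f_a$ is the sum of $(|\gamma(a)|-1)/2$ such copies and of the function
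\[
\tfrac12\big(p\one_a(x)+1\pm\chi(x-a)\big).
\]
These functions and the constant $1$ are precisely the functions $[P_i(x)]$ given by the polynomials $P_i$ in \eqref{eq:basic}. Each of them has sum $p$, so there are exactly $k$ summands. Reduction modulo $p$ gives $P=P_1+\dots+P_k$.

Finally, $P$ is a constant plus a linear combination of at most $k$ powers $(x-a)^h$. The assertion on its degree follows from Lemma \ref{lem:vand}.
\end{proof}

\section{Lacunary polynomials and sums of Legendre symbols}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:lac}]
Write $F=\prod_a(x-a)^{f(a)}$, and let $P$ be the reduced polynomial representing $f$ modulo $p$. Its range sum is $k'p$ for some $0\le k'\le k$. The polynomial $F$ is the product of $\prod_a(x-a)^{[P(a)]}$ and $k-k'$ factors of the form $(x-a)^p$. So we may assume that $k'\ge1$.

Put $s=\lceil(\frac12-2^{-11k})p\rceil$. The coefficient of $x^{kp-j}$ in $F$ vanishes for $1\le j<s$. By Newton's identities, $\sum_aP(a)a^j=0$ for these $j$, and this also holds for $j=0$. The same sum is non-zero for $j=p-1-\deg P$. Hence $\deg P\le p-1-s$, and Theorem \ref{thm:main} applies with $k'$ in place of $k$.

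It remains to observe that, for $\varepsilon=\pm1$, the basic polynomials $1$, $1+\varepsilon(x-a)^h$ and $\frac{p+1}{2}(1+\varepsilon(x-a)^h)$ give the root multiplicities of
\[
x^p-x,\qquad(x-a)\big((x-a)^h-\varepsilon\big)^2,\qquad(x-a)^{h+1}\big((x-a)^h-\varepsilon\big),
\]
respectively.
\end{proof}

For functions of degree at most $h$ we have $2D-p=-1$. So \eqref{eq:key} holds for them as soon as its left-hand side is less than $np$.

\begin{proof}[Proof of Theorem \ref{thm:lee}]
(i) Let $P$ be the polynomial. We may assume that $\deg P\le h$. Let $c(x)$ be twice the integer in $[-h,h]$ congruent to $P(x)$, so that $\sum_x|c(x)|=2\Lambda$. Put $J=\lfloor6\Lambda/p\rfloor+1$. By Lemma \ref{lem:dyadic}, there is an $n\in\{2,4,8,\dots,2^J\}$ with $\sum_a\min\{c(a)^2,n^2\}<np$.

Since $4n\le2^{6\Lambda/p+3}$, it suffices to show that $\deg P>h-4n$. This is trivial if $4n>h$. Otherwise Corollary \ref{cor:sparse} shows that $2P$ is a constant plus a linear combination of fewer than $4n$ powers $(x-a)^h$. The claim follows from Lemma \ref{lem:vand}.

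(ii) Put $c(x)=2\sum_{a\in A}\chi(x-a)$. Then $\deg c\le h$ and $|c(x)|<\frac p2$. By \eqref{eq:orth},
\[
\sum_xc(x)^2=4|A|(p-|A|)\ge3|A|p .
\]
Let $n$ be even with $2\le n\le2|A|$. If we had $\sum_x\min\{c(x)^2,n^2\}<np$, then Theorem \ref{thm:key} would give $|c(x)|<n$ for all $x$. This would imply $\sum_xc(x)^2<np\le2|A|p$, a contradiction. Hence
\[
\frac1n\sum_x\min\{c(x)^2,n^2\}\ge p .
\]
We sum this over $n=2^j$ with $1\le j\le\lfloor\log_2(2|A|)\rfloor$. Lemma \ref{lem:dyadic} then gives $3\sum_x|c(x)|\ge p\log_2|A|$, as required.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

We first show that the lower bound on $p$ in Theorem \ref{thm:main} has to be exponential in $k$. Let $4k+3\le p<2^{k+1}$, and let $a_0,\dots,a_k\in\F_p$ be distinct. By the pigeonhole principle, there are signs $\varepsilon_i$ such that no $x$ satisfies $\chi(x-a_i)=-\varepsilon_i$ for all $i$. Then $k+\sum_i\varepsilon_i(x-a_i)^h$ has values in $[0,2k+1]$ and range sum $kp$. By Lemma \ref{lem:vand}, it is not a sum of $k$ basic polynomials.

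The degree can fall below $h$ by an amount proportional to $k$. If $m\mid p-1$ and $4m<p$, then
\[
2m+\sum_{a^m=1}(x-a)^h-mx^h
\]
has range sum $2mp$ and degree $h-m$.

Our gap above $h$ shrinks as $k$ grows, and we have not been able to remove this dependence. The constant $\frac12+2^{-11k}$ cannot be replaced by anything larger than $\frac23$. Indeed, for $p\equiv1\pmod3$ and $p>k+2$, the polynomial $k+x^{\frac{p-1}{3}}+x^{\frac{2(p-1)}{3}}$ has range sum $kp$. The constant $\frac23$ was conjectured for $k=1$ in \cite{KMNS}, and we expect it to be correct in general.

\begin{problem}
Let $k\ge2$ and $\varepsilon>0$ be fixed, and let $p$ be large. Is every polynomial of range sum $kp$ and degree at most $(\frac23-\varepsilon)p$ a sum of $k$ basic polynomials?
\end{problem}

For larger range sums, polynomials of much smaller degree appear. Let $p\equiv1\pmod3$ be large. The function $\sum_y\chi(x-y^3)$ has degree $\frac{p-1}{6}$, and its absolute value is at most $2\sqrt p$ by Lemma \ref{lem:weil}. Adding $\lceil2\sqrt p\,\rceil$ gives a polynomial of range sum $\lceil2\sqrt p\,\rceil p$. In the other direction, Theorem \ref{thm:lee} gives a lower bound of order $p\log p$ for this degree.

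\begin{problem}
Let $\frac16\le\delta<\frac12$. Is there a constant $c_\delta>0$ such that every non-constant polynomial of degree at most $\delta p$ has range sum at least $c_\delta\,p^{3/2}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AM} M. Adler and J. Moser, On a class of polynomials connected with the Korteweg--de Vries equation, \emph{Comm. Math. Phys.} 61 (1978), 1--30.

\bibitem{BCPZZ} J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang and K. Z. Zheng, Algorithmic list decoding of Reed--Solomon codes up to capacity, arXiv:2609.08005.

\bibitem{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{Gacs} A. G\'acs, On a generalization of R\'edei's theorem, \emph{Combinatorica} 23 (2003), 585--598.

\bibitem{HP} B. Hanson and G. Petridis, Refined estimates concerning sumsets contained in the roots of unity, \emph{Proc. London Math. Soc.} 122 (2021), 353--358.

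\bibitem{KMNS} G. Kiss, \'A. Mark\'o, Z. L. Nagy and G. Somlai, On polynomials of small range sum, arXiv:2311.06136.

\bibitem{KS} G. Kiss and G. Somlai, Special directions on the finite affine plane, \emph{Des. Codes Cryptogr.} 92 (2024).

\bibitem{LN} R. Lidl and H. Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{LS} L. Lov\'asz and A. Schrijver, Remarks on a theorem of R\'edei, \emph{Studia Sci. Math. Hungar.} 16 (1981), 449--454.

\bibitem{Marko} \'A. Mark\'o, New bound on small range sum polynomials of degree $\frac{p-1}{2}$, arXiv:2409.03413.

\bibitem{MS} \'A. Mark\'o and G. Somlai, Degree gap of polynomials of small range sum, arXiv:2409.16437.

\bibitem{Redei} L. R\'edei, \emph{Lacunary Polynomials over Finite Fields}, North-Holland, 1973.

\bibitem{RS} R. M. Roth and P. H. Siegel, Lee-metric BCH codes and their application to constrained and partial-response channels, \emph{IEEE Trans. Inform. Theory} 40 (1994), 1083--1096.

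\bibitem{Somlai} G. Somlai, A new proof of R\'edei's theorem on the number of directions, \emph{Arch. Math.} 122 (2024).

\bibitem{Stepanov} S. A. Stepanov, On the number of points of a hyperelliptic curve over a finite prime field, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 33 (1969), 1171--1181.

\end{thebibliography}

\end{document}
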